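\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\C{\mathbb{C}}
\def\oM{\overline{\mathcal{M}}}
\def\cS{\mathcal{S}}
\def\cZ{\mathcal{Z}}
\def\one{\mathbf{1}}
\def\e{\mathsf{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title[Semisimple equivariant field theories]{Semisimple equivariant cohomological field theories via Givental group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jarvis, Kaufmann, and Kimura introduced cohomological field theories on the moduli spaces of admissible covers with a finite Galois group $G$. We classify the semisimple ones, for every $G$. Each is obtained from its topological part by a unique equivariant element of the Givental group. Semisimplicity is assumed only in the untwisted sector.

We deduce that genus zero determines such a theory up to the ordinary Hodge classes. We also show that the Chern characters of the Hurwitz--Hodge bundles span all additive systems of classes on the spaces of admissible covers.
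\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Equivariant field theories}

When a finite group $G$ acts on a variety $X$, it is natural to count equivariant maps from $G$-covers of curves to $X$. The resulting classes live on the moduli spaces of admissible covers. The state space has one sector for each element of $G$, as in the work of Fantechi and G\"ottsche~\cite{FG}. Jarvis, Kaufmann, and Kimura~\cite{JKK} axiomatized this structure under the name of $G$-CohFT. A $G$-CohFT has a quotient, which is an ordinary CohFT: one keeps only the invariant inputs and pushes the classes forward to $\oM_{g,n}$.

\subsection{The classification problem}

Givental~\cite{Giv} introduced a group acting on CohFTs. Teleman~\cite{Tel} proved that it acts freely and transitively on the semisimple theories with a given topological part. Analogues have since been sought for other kinds of field theories; see~\cite{BRR} for F-CohFTs.

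Teleman's theorem can be applied to the quotient of a $G$-CohFT, or to its restriction to trivial covers. Neither application describes the classes on a given space of nontrivial covers. To our knowledge, the classification of semisimple $G$-CohFTs themselves has remained open. We give it in Theorem~\ref{thm:main}. Theorem~\ref{thm:zero} says exactly what genus zero determines. Theorem~\ref{thm:add} is the analogue for admissible covers of the description of rank one theories, which was proposed by Manin and Zograf~\cite{MZ} and follows from~\cite{Tel} when $G=1$.

\subsection{Plan of the paper}

Section~\ref{sec:notions} contains the definitions, and Section~\ref{sec:giv} describes the group action. In Section~\ref{sec:stable} we compute the cohomology of the spaces of covers in infinite genus. The theorems are stated and proved in Section~\ref{sec:class}.

\subsection{Remarks}

First, the passage to large genus and the stratification by the type of one distinguished component are ideas of Teleman. We apply them to first order deformations. This avoids any case analysis of monodromy groups or of the action of $G$ on idempotents.

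Second, the topological input is a theorem of Galatius and Randal-Williams~\cite{GRW}, which replaces the Madsen--Weiss theorem. We need no stable range for covers; for results of that kind see Putman~\cite{Put}.

Third, the proof of Theorem~\ref{thm:zero} uses the relation between stabilizers of a topological theory and differential operators. It was found by Shadrin~\cite{Sha} in order two and by Dotsenko, Shadrin, and Vallette~\cite{DSV} in all orders.

\section{Basic notions}\label{sec:notions}

All homology and cohomology groups have complex coefficients.

\subsection{Admissible covers}

Let $2g-2+n>0$. The stack $\oM^G_{g,n}$ parametrizes admissible $G$-covers $E\to C$ of stable curves $(C,x_1,\dots,x_n)$ of genus $g$, with a chosen point $\tilde x_j\in E$ over each $x_j$. The curve $E$ may be disconnected. This stack is smooth and proper, and each of its components is quasi-finite and surjective over $\oM_{g,n}$; see~\cite{ACV,JKK}.

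The \emph{monodromy} $m_j\in G$ is the generator of the stabilizer of $\tilde x_j$ that acts on the tangent line by $\exp(2\pi i/|m_j|)$. The group $G^n\rtimes S_n$ acts on $\oM^G_{g,n}$ by changing the points $\tilde x_j$ and their labels. The classes $\psi_j$ and $\kappa_l=\pi_*\psi_{n+1}^{l+1}$ are pulled back from $\oM_{g,n}$.

\subsection{Natural mappings}

Two chosen points with inverse monodromies can be identified, together with all their translates. This defines the gluing maps $\rho$, for points on two different covers, and $\sigma$, for points on one cover. A marking with trivial monodromy can be forgotten; this defines $\pi$.

Denote by $Z_m\in\oM^G_{0,3}$ the cover induced from the $\langle m\rangle$-cover $z\mapsto z^{|m|}$ of the projective line. Its chosen points are $0,\infty,1$, all on one component. Its monodromies are $(m,m^{-1},1)$.

\subsection{$G$-CohFT}

Let $V=\bigoplus_{m\in G}V_m$ be a finite-dimensional super vector space with an action of $G$ such that $\gamma V_m=V_{\gamma m\gamma^{-1}}$. Let $\eta$ be an invariant even nondegenerate scalar product that pairs $V_m$ with $V_{m^{-1}}$, and let $\one\in V_1^G$.

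A \emph{$G$-CohFT} is a system of even maps $\Omega_{g,n}\colon V^{\otimes n}\to H^*(\oM^G_{g,n})$. Inputs $v_j\in V_{m_j}$ give a class supported on the components with monodromies $m_j$. The axioms are as follows.
\begin{enumerate}
\item $\Omega_{g,n}$ is equivariant under $G^n\rtimes S_n$.
\item $\rho^*\Omega=(\Omega\otimes\Omega,\eta^{-1})$ and $\sigma^*\Omega=(\Omega,\eta^{-1})$, where the bivector $\eta^{-1}$ is inserted at the glued markings.
\item $\pi^*\Omega_{g,n}(\dots)=\Omega_{g,n+1}(\dots,\one)$, and $\Omega_{0,3}(v,w,\one)|_{Z_m}=\eta(v,w)$ for $v\in V_m$, $w\in V_{m^{-1}}$.
\end{enumerate}

The part $\omega$ of cohomological degree zero is again a $G$-CohFT, called the \emph{topological part}. Every component of $\oM^G_{g,n}$ contains a cover of a totally degenerate curve, so $\omega$ is determined by $\Omega_{0,3}$.

\subsection{Semisimplicity}\label{sec:ss}

For a subgroup $K\subset G$, the pull-back under induction of covers is a $K$-CohFT on $\bigoplus_{k\in K}V_k$. For $K=1$ we get an ordinary CohFT on $V_1$, the \emph{untwisted theory}. We call $\Omega$ \emph{semisimple} if the Frobenius algebra $V_1$ is a product of copies of $\C$.

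Now take $K=\langle m\rangle$ and put
\[
A_m=\Big(\bigoplus_{k\in K}V_k\Big)^K .
\]
For fixed monodromies with product $1$, each fibre of $\oM^K_{0,n}\to\oM_{0,n}$ is a single $K^n$-orbit. So inputs from $A_m$ give classes on $\oM_{0,n}$. The diagonal subgroup $K$ acts trivially on isomorphism classes of covers. Hence only invariant vectors contribute at a node, and we obtain an ordinary genus zero CohFT on $A_m$.

In particular, $A_m$ is a $K$-graded supercommutative Frobenius algebra. Since $m$ fixes the first chosen point of $Z_m$, it acts trivially on $V_m$. Thus $A_m$ contains $V_m$, as well as $V_1^G$. This defines a self-adjoint multiplication on $V$ by each element of $V_1^G$.

\begin{proposition}\label{prop:alg}
If $\Omega$ is semisimple, then $V$ is purely even and all the algebras $A_m$ are semisimple.
\end{proposition}

\begin{proof}
Let $0\ne v\in A_m\cap V_k$. Choose $w\in A_m\cap V_{k^{-1}}$ with $\eta(v,w)\ne0$. Then $vw$ is a nonzero element of the reduced algebra $V_1$, so $v$ is not nilpotent. In particular, $v$ is not odd. The nilradical of $A_m$ is stable under the character group of $K$. It is therefore graded, and so it is zero.
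\end{proof}

From now on all theories are semisimple, so all their classes have even degree. Let $\e\in V_1^G$ be the Euler element of $V_1$, that is, the image of $(\eta|_{V_1})^{-1}$ under multiplication. It is invertible.

\section{Givental's group action on $G$-CohFT}\label{sec:giv}

\subsection{Push-forwards}

For a stable graph $\Gamma$, let $\oM^G_\Gamma$ be the fibre product of $\oM^G_{g,n}$ with the usual gluing map $\xi_\Gamma\colon\oM_\Gamma\to\oM_{g,n}$. Choose a point of the cover over each node. This identifies the coarse space of $\oM^G_\Gamma$ with a quotient by $G^{E(\Gamma)}$, namely that of the locus in $\prod_v\oM^G_{g_v,n_v}$ with inverse monodromies along each edge. So inserting invariant bivectors into $\bigotimes_v\Omega_{g_v,n_v}$ along the edges gives a class on $\oM^G_\Gamma$.

We define $\xi_{\Gamma*}$ on such classes by the pull-back of the Thom class of the immersion $\xi_\Gamma$. With this normalization, the projection, base change, and excess intersection formulas are those of $\oM_{g,n}$. The excess factor of a node is $-\psi-\psi'$.

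Similarly, take the locus $m_{n+1}=1$ in $\oM^G_{g,n+1}$ and divide it by the last copy of $G$. The result has the same coarse space as the pull-back of the universal curve of $\oM_{g,n}$. Integration along this curve defines $\pi_*$ on classes whose last input lies in $V_1^G$.

\subsection{The action}

An \emph{$R$-matrix} is a series $R(z)=\mathrm{Id}+R_1z+\cdots$ with $R^*(-z)R(z)=\mathrm{Id}$, whose coefficients commute with $G$ and preserve every $V_m$. We put
\begin{equation}\label{eq:graph}
(R.\Omega)_{g,n}=\sum_\Gamma\frac{1}{|\mathrm{Aut}\,\Gamma|}\,\xi_{\Gamma*}\mathrm{Cont}_\Gamma .
\end{equation}
In $\mathrm{Cont}_\Gamma$, the $j$-th leg carries $R^{-1}(\psi_j)v_j$, and an edge carries
\[
\frac{\eta^{-1}-\big(R^{-1}(\psi)\otimes R^{-1}(\psi')\big)\eta^{-1}}{\psi+\psi'} .
\]
A vertex of type $(h,s)$ carries
\[
\sum_{k\ge0}\frac1{k!}(\pi_*)^k\,\Omega_{h,s+k}\big(\dots,T(\psi_{s+1}),\dots,T(\psi_{s+k})\big),
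\]
where $T(z)=z(\one-R^{-1}(z)\one)\in z^2V_1^G[[z]]$.

For $G=1$, formula~\eqref{eq:graph} defines a left action on CohFTs with unit that preserves the topological part~\cite[Section~2]{PPZ}. The proof uses only the axioms, the three intersection formulas above, and the comparison of $\psi$-classes under $\pi$. It therefore applies unchanged to $G$-CohFTs. By base change, the action commutes with restriction to subgroups of $G$.

\subsection{Infinitesimal action}

For $l\ge1$, let $\mathfrak r_l$ be the space of operators $r$ that commute with $G$, preserve the sectors, and satisfy $r^*=(-1)^{l+1}r$. Suppose that $R'=R-rz^l+O(z^{l+1})$ for two $R$-matrices. Then $r\in\mathfrak r_l$, and $R'.\omega$ agrees with $R.\omega$ in degrees below $2l$. By~\eqref{eq:graph}, their difference in degree $2l$ is
\begin{align}\label{eq:inf}
D_r\omega={}&\sum_j\psi_j^l\,\omega(\dots,rv_j,\dots)-\kappa_l\,\omega(\dots,r\one)\\
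&-\frac12\,\xi_*\sum_{a+b=l-1}\psi^a(-\psi')^b\,\omega\big(\dots,(r\otimes1)\eta^{-1}\big).\notag
\end{align}
Here $\xi$ is the map from curves with a chosen node and ordered branches, and the last $\omega$ is evaluated on the partial normalization. For $G=1$ this is a case of Kazarian's formula, see~\cite{Sha}.

\section{Covers of large genus}\label{sec:stable}

\subsection{Frames and handles}

A \emph{frame} at $x_j$ is a real tangent direction to $E$ at $\tilde x_j$. The frames form a circle bundle whose Euler class is a nonzero multiple of $\psi_j$.

When two markings are glued, the directions of smoothing of the new node also form a circle bundle. Its Euler class is a nonzero multiple of $\psi+\psi'$, and frames at both markings give a section. \emph{Plumbing} means gluing followed by a small smoothing in such a direction. It is homotopic to gluing, so axiom~(2) applies to it. We may replace frames by parametrized discs, which is a contractible choice, and perform plumbing by sewing.

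Adding a \emph{trivial handle} means taking the connected sum, at an unramified point, with the trivial cover of a torus. A trivial handle can be slid along any path that avoids the markings and the nodes.

\subsection{Stable cohomology}

For $s\ge1$, let $\cS_{N,s}$ be the stack of pointed $G$-covers of smooth curves of genus $N$ with $s$ markings, the last of which is framed. Adding a trivial handle next to the last marking gives a map $\cS_{N,s}\to\cS_{N+1,s}$. Let $\cS_s$ be the telescope of these maps, so that $H^k(\cS_s)=\varprojlim H^k(\cS_{N,s})$.

\begin{proposition}\label{prop:stable}
The cohomology of each connected component of $\cS_s$ is the polynomial ring
$\C[\kappa_1,\kappa_2,\dots;\psi_1,\dots,\psi_{s-1}]$.
\end{proposition}

We use two known results. In both, $\Sigma$ is a compact connected oriented surface with nonempty boundary.

\begin{description}
\item[A] Let $K$ be a finite group, and let $\Sigma\to BK$ be surjective on $\pi_1$. Take the component of this map in $\mathrm{Map}_\partial(\Sigma,BK)/\!/\mathrm{Diff}_\partial(\Sigma)$. Form the telescope under addition of trivial handles at all boundary circles. The Pontryagin--Thom map from this telescope to a component of $\Omega^\infty(MTSO(2)\wedge BK_+)$ is a homology equivalence. This is the two-dimensional case of \cite[Theorem~1.5]{GRW}, for the tangential structure $BSO(2)\times BK$.

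\item[B] Fix points on two boundary circles of $\Sigma$. Consider the nonseparating systems of disjoint arcs joining these points whose left-to-right orders at the two ends agree. Their isotopy classes form an $(N-2)$-connected complex, where $N$ is the genus of $\Sigma$ \cite[Section~4]{Wahl}.
\end{description}

\subsection{Proof of Proposition~\ref{prop:stable}}

Frame all $s$ markings and fix the monodromies. The resulting stack has the homotopy type of
\[
M_N=\mathrm{Map}_\partial(\Sigma,BG)/\!/\mathrm{Diff}_\partial(\Sigma),
\]
where $\Sigma$ has genus $N$ and $s$ boundary circles. Let $a_j\colon M_N\to M_{N+1}$ add a trivial handle at the $j$-th circle. These maps commute up to homotopy.

Consider a component of $M_N$ with monodromy group $K$. Lifting along the covering $BK\to BG$ identifies it with a component as in~A. The space $BK$ is rationally a point. So each component of the telescope of $a_1\cdots a_s$ has the cohomology of $\Omega_0^\infty MTSO(2)$, which is $\C[\kappa_1,\kappa_2,\dots]$.

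We need the same statement for the telescope of $a_s$ alone. We claim that
\begin{equation}\label{eq:nil}
(a_j-a_s)^{k+1}=0\quad\text{on }H_k(M_N),\qquad N\ge k+3 .
\end{equation}
Resolve $M_N$ by the complex in~B for the circles $j$ and $s$. This does not change $H_k$. The skeleta of the resolution give a filtration of $H_k(M_N)$ with $k+1$ steps.

Both $a_j$ and $a_s$ extend to the resolution: prolong the arcs across the new collar, keeping the handle to their left. On the space of $p$-simplices the two extensions are homotopic, because the handle can be slid along the left side of the leftmost arc. So they agree on the first page of the spectral sequence. Thus $a_j-a_s$ lowers the filtration, which proves~\eqref{eq:nil}.

By~\eqref{eq:nil}, inverting $a_s$ on homology also inverts every $a_j$. Hence the two telescopes have the same components and the same homology.

Finally, a component of $\cS_s$ maps to $B(S^1)^{s-1}$, and the homotopy fibre is a component of the telescope of $a_s$. The $\kappa$-classes are defined on the total space, so the Leray--Hirsch theorem completes the proof. \qed

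\section{The classification}\label{sec:class}

\subsection{Deformations}

Fix a semisimple topological theory $\omega$. A \emph{deformation of degree $2l>0$} is a system of maps $\delta_{g,n}\colon V^{\otimes n}\to H^{2l}(\oM^G_{g,n})$ such that $\omega+\epsilon\delta$ satisfies the axioms modulo $\epsilon^2$. Thus $\delta$ is equivariant and compatible with $\sigma$ and $\pi$, and
\begin{equation}\label{eq:leib}
\rho^*\delta=(\delta\otimes\omega+\omega\otimes\delta,\eta^{-1}).
\end{equation}
The lowest degree part of the difference of two theories with topological part $\omega$ is a deformation. In particular, $D_r\omega$ is one.

\begin{proposition}\label{prop:def}
Every deformation of degree $2l$ equals $D_r\omega$ for a unique $r\in\mathfrak r_l$.
\end{proposition}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\Omega$ be a $G$-CohFT whose untwisted algebra $V_1$ is semisimple, and let $\omega$ be its topological part. There is a unique $R$-matrix such that $\Omega=R.\omega$.
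\end{theorem}

So all classes of $\Omega$ are combinations of boundary strata decorated with $\psi$- and $\kappa$-classes, on every component of every $\oM^G_{g,n}$.

\begin{theorem}\label{thm:zero}
Two semisimple theories $R.\omega$ and $R'.\omega$ agree in genus zero if and only if
\[
R'=R\exp\Big(\sum_{k\ge1}a_kz^{2k-1}\Big),\qquad a_k\in V_1^G,
\]
where the $a_k$ act by multiplication. In particular, a semisimple $G$-CohFT is determined by its genus zero part and its untwisted theory.
\end{theorem}

Call a system of $G^n\rtimes S_n$-invariant classes $\alpha_{g,n}\in H^{2l}(\oM^G_{g,n})$, $l\geq1$, \emph{additive} if
\[
\rho^*\alpha=\alpha\otimes1+1\otimes\alpha,\qquad\sigma^*\alpha=\alpha,\qquad\pi^*\alpha=\alpha .
\]
Let $p\colon E\to\oM^G_{g,n}$ be the universal cover curve. For a representation $W$ of $G$ with character $\chi$, the Hurwitz--Hodge class is
\[
\mathrm{ch}_l(\chi)=\mathrm{ch}_l\big((Rp_*\mathcal O_E\otimes W)^G\big).
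\]
We extend this notation linearly to all complex class functions $\chi$.

\begin{theorem}\label{thm:add}
Every additive system of degree $2l$ equals $\mathrm{ch}_l(\chi)$ for a unique class function $\chi$ with $\chi(m^{-1})=(-1)^{l+1}\chi(m)$.
\end{theorem}

\subsection{Proof of Proposition~\ref{prop:def}}

Let $\delta$ be a deformation of degree $2l$. It vanishes on any fixed cover, since its degree is positive. By~\eqref{eq:leib}, adding a fixed trivial handle at a framed marking therefore acts on $\delta$, as on $\omega$, by multiplying that input by $\e$. So the classes
\[
\delta_{N,s}(v_1,\dots,v_{s-1},\e^{-N}v_s)
\]
are compatible as $N$ grows. They define $\hat\delta(v_1,\dots,v_s)\in H^{2l}(\cS_s)$. By Proposition~\ref{prop:stable}, this is a polynomial in $\kappa$- and $\psi$-classes on each component.

The polynomials of a given degree form a finite-dimensional space. They therefore remain independent at all sufficiently large finite stages of the telescope. Below, $N$ is always large in this sense.

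\subsubsection{Two markings}\label{sec:two}

Take $Z_m$, add $N$ trivial handles, and forget the third marking. Let $\cZ_{m,N}\subset\cS_{N,2}$ be the component of this cover. For $v\in V_m$ and $w\in V_{m^{-1}}$, we have on $\cZ_{m,N}$
\begin{equation}\label{eq:two}
\omega(v,w)=\eta(\e^Nv,w),\qquad\delta(v,w)=\eta\big(\e^NP(\kappa,\psi)v,w\big).
\end{equation}
Here $\psi=\psi_1$, and $P$ is a homogeneous polynomial of degree $l$ with coefficients in $\mathrm{End}(V_m)$, independent of $N$. We sum over $m$ and regard $P$ as an operator on $V$. By axiom~(1), it commutes with $G$.

Take a second copy of $\cZ_{m,N}$ and frame its first marking. Plumb this marking to the second marking of the first copy. The result lies in $\cZ_{m,2N}$, and the $\kappa$-classes add. So~\eqref{eq:leib} gives
\[
P(\kappa+\kappa',\psi)=P(\kappa,\psi)+\e^{-N}P(\kappa',0)\,\e^N .
\]
Setting $\kappa=\psi=0$ shows that $P(\kappa',0)$ commutes with $\e^N$. Setting $\kappa=0$ then gives $P(\kappa',\psi)=P(0,\psi)+P(\kappa',0)$. Setting $\psi=0$ shows that $P(\kappa,0)$ is additive, hence linear. Therefore
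\begin{equation}\label{eq:P}
P=r\,\psi^l+t\,\kappa_l
\end{equation}
for some operators $r$ and $t$.

\subsubsection{The symplectic condition}

Glue $\cZ_{m,N}$ and $\cZ_{m^{-1},N}$ at their unframed markings, and consider the circle bundle of smoothings. By the Gysin sequence, its stable cohomology is the polynomial ring in $\kappa,\kappa',\psi,\psi'$ modulo $\psi+\psi'$.

Insert $\e^{-N}u$ and $\e^{-N}u'$ at the two remaining markings. By~\eqref{eq:leib} and~\eqref{eq:two}, the class $\delta$ pulls back to
\[
\eta\big(P(\kappa,\psi)u',u\big)+\eta\big(P(\kappa',-\psi)u,u'\big).
\]
On the other hand, the smoothed covers lie in $\cZ_{m,2N}$ and have both markings framed. By~\eqref{eq:P}, the same class is a multiple of $\kappa_l+\kappa'_l$. The coefficient of $\psi^l$ gives $r^*=(-1)^{l+1}r$. Thus $r\in\mathfrak r_l$.

By~\eqref{eq:inf}, the operator attached in this way to $D_r\omega$ is $r$ itself. This proves uniqueness. Subtracting $D_r\omega$ from $\delta$, we may now assume that $r=0$. It remains to show that $\delta=0$.

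\subsubsection{The unit}

Plumb the framed marking of $\cZ_{1,N}$ to the third marking of the fixed cover $Z_m$. On the resulting family, \eqref{eq:leib} gives
\[
\delta(v,w,\one)=\eta\big(\e^N(t\one)\,v,w\big)\,\kappa_l .
\]
Forgetting the unramified marking maps this family to $\cZ_{m,N}$. So axiom~(3) gives
\[
\delta(v,w,\one)=\eta(\e^Ntv,w)\,(\kappa_l-\psi^l),
\]
where $\psi$ is the class at the forgotten marking. Comparing the coefficients of $\psi^l$, we get $t=0$. Hence $\delta$ vanishes on all the $\cZ_{m,N}$.

\subsubsection{Arbitrary smooth covers}

Fix any smooth cover with $s$ markings, and frame them all. To its $j$-th marking, for $j<s$, plumb a family $\cZ_{m_j,N}$ along its framed marking. To the last marking, plumb such a family with both markings framed.

We can slide all the new handles to the last marking. So the resulting family lies in the same component of $\cS_s$ as the fixed cover. On this family, $\kappa_i$ is the sum of the classes $\kappa_i$ of the $s$ pieces, and $\psi_j$ is the $\psi$-class of the $j$-th piece. Restriction to the family is therefore injective on polynomials of degree $l$.

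By~\eqref{eq:leib}, the restriction of $\delta$ is a sum of terms. Each term contains $\delta$ either of the fixed cover or of a piece $\cZ_{m_j,N}$, and so vanishes. Thus
\begin{equation}\label{eq:smooth}
\hat\delta=0\quad\text{on }\cS_s\text{ for all }s\ge1 .
\end{equation}

\subsubsection{Nodal covers}

We prove that $\delta_{g,n}=0$ for $n\ge1$, by induction on $2g-2+n$.

Consider covers in $\oM^G_{g+N,n}$ with a frame at $x_n$. Call the normalized component of the base curve that contains $x_n$ the \emph{main component}. Let $U_N$ be the locus where the main component has genus $N+h$ and $s$ special points, with
\[
h\ge0,\qquad 2h-2+s>0 .
\]
These conditions persist when nodes are smoothed, so $U_N$ is open. Adding a trivial handle at $x_n$ maps $U_N$ to $U_{N+1}$. As before, $\delta$ defines a class $\hat\delta$ on the telescope $U$.

Stratify $U_N$ by the dual graph obtained after smoothing all nodes off the main component. The finite set of these graphs does not depend on $N$, apart from the genus label of the main vertex. Near one of its points, a stratum is the intersection of the boundary branches given by the nodes on the main component. So the strata are smooth. Adding handles respects the strata and their normal bundles.

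Up to a finite quotient, a stratum is a union of components of
\begin{equation}\label{eq:stratum}
\cS_{N+h,s}\times\prod_a\oM^G_{g_a,n_a}.
\end{equation}
Here $n_a\ge1$, and
\[
\sum_a(2g_a-2+n_a)=(2g-2+n)-(2h-2+s)<2g-2+n .
\]
By the gluing axioms, \eqref{eq:smooth}, and the induction hypothesis, $\hat\delta$ vanishes on every stratum of $U$.

The normal Euler class of a stratum is a nonzero multiple of $\prod(\psi+\psi')$, taken over the nodes on the main component. Each factor contains its own variable among the unframed classes $\psi_1,\dots,\psi_{s-1}$ of $\cS_s$. By Proposition~\ref{prop:stable}, this Euler class is not a zero divisor in the cohomology of the telescope of~\eqref{eq:stratum}.

Now add the strata one at a time, each closed in the open union built so far. The Gysin sequences pass to the telescopes, because they are dual to direct limits of exact sequences in homology. A class that vanishes off the new stratum is of the form $i_*y$. Its restriction to that stratum is $y$ times the Euler class. If this restriction vanishes too, then $y=0$. We conclude that $\hat\delta=0$ on $U$.

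Finally, glue the last marking of $\oM^G_{g,n}$ to the unframed marking of $\cZ_{m_n^{-1},N}$. The circle bundle of smoothings of this node maps to $U_N$. By~\eqref{eq:leib} and~\eqref{eq:smooth}, the pull-back of $\hat\delta$ to it is the pull-back of $\delta_{g,n}$. The stable cohomology of this bundle is
\[
H^*(\oM^G_{g,n})[\kappa'_1,\kappa'_2,\dots;\psi']\big/(\psi_n+\psi'),
\]
and $H^*(\oM^G_{g,n})$ injects into it. Hence $\delta_{g,n}=0$.

The case $n=0$ follows from axiom~(3), since $\pi^*$ is injective. \qed

\subsection{Proofs of the theorems}

\subsubsection{Proof of Theorem~\ref{thm:main}}

Suppose that $\Omega$ and $R.\omega$ agree in degrees below $2l$. This holds for $l=1$ with $R=\mathrm{Id}$. Their difference in degree $2l$ is a deformation, so it equals $D_r\omega$ for some $r\in\mathfrak r_l$. Replacing $R$ by $\exp(-rz^l)R$ gives agreement in degree $2l$ as well. These corrections converge $z$-adically to the required $R$-matrix.

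If two $R$-matrices first differ in the coefficient of $z^l$, then the two theories differ in degree $2l$ by $D_r\omega$ with $r\ne0$. This is nonzero by Proposition~\ref{prop:def}. \qed

\subsubsection{Proof of Theorem~\ref{thm:zero}}

Let $r$ be multiplication by $a\in V_1^G$, and let $l$ be odd. By Mumford's formula~\cite{Mum}, the class~\eqref{eq:inf} is $\omega(\dots,a)$ times a constant multiple of $\mathrm{ch}_l$ of the Hodge bundle of the base curve. It vanishes in genus zero. The action in genus zero involves only genus zero classes. Hence the one-parameter group generated by $az^l$ fixes the genus zero part of $\omega$. This proves the ``if'' part.

For the converse, suppose that $r\in\mathfrak r_l$ and that $D_r\omega$ vanishes in genus zero. Fix $m\in G$, put $s=l+2$, and take inputs $v_0,v_1,\dots,v_s\in A_m$. As in Section~\ref{sec:ss}, formula~\eqref{eq:inf} becomes a top degree class on $\oM_{0,s+1}$.

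The integrals of $\psi_j^l$ and $\kappa_l$ over this space are $1$. Consider the divisor that separates a set $S\subset\{1,\dots,s\}$ from the other markings. It contributes only through the term with exponent $|S|-2$ on the side of $S$, and the corresponding integral is $1$. Write $v_S=\prod_{j\in S}v_j$. Using $r^*=(-1)^{l+1}r$, we find
\[
\int_{\oM_{0,s+1}}D_r\omega=-\sum_{S\subset\{1,\dots,s\}}(-1)^{|S|}\,\eta\big(r(v_S)\,v_{S^c},v_0\big).
\]
Here $S=\varnothing$ comes from $\kappa_l$, and the terms with $|S|=1$ or $|S|=s$ come from the $\psi_j^l$.

Take $v_1=\dots=v_s=u$, where $u$ is an idempotent of $A_m$. The vanishing of the integral for all $v_0$ reads
\[
r(\one)\,u+(-1)^sr(u)-\big(1+(-1)^s\big)\,u\,r(u)=0 .
\]
Multiplying by $\one-u$ gives $r(u)=u\,r(u)$, and then $r(u)=r(\one)\,u$. By Proposition~\ref{prop:alg}, the idempotents span $A_m\supset V_m$. So $r$ is multiplication by $r(\one)\in V_1^G$. Such an operator is self-adjoint, so $r=0$ if $l$ is even.

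Now let $R.\omega$ and $R'.\omega$ agree in genus zero. By what we have just shown, the first nonzero term of $R'-R$ is $a_kz^{2k-1}$ with $a_k\in V_1^G$. Replace $R$ by $R\exp(a_kz^{2k-1})$, which does not change genus zero, and repeat. This gives the stated formula.

If the untwisted theories also agree, then $R|_{V_1}=R'|_{V_1}$, by uniqueness in Theorem~\ref{thm:main} for the trivial group. So all $a_k$ vanish. \qed

\subsubsection{Proof of Theorem~\ref{thm:add}}

Take $V_m=\C e_m$, with $\gamma e_m=e_{\gamma m\gamma^{-1}}$ and $\eta(e_m,e_{m^{-1}})=1$. Let $\omega(e_{m_1},\dots,e_{m_n})$ be $1$ on all components with these monodromies. Deformations of this $\omega$ are exactly the additive systems. By Proposition~\ref{prop:def}, they correspond bijectively to the class functions $r$ with $r(m^{-1})=(-1)^{l+1}r(m)$. By Section~\ref{sec:two}, $r(m)$ is the coefficient of $\psi^l$ on $\cZ_{m,N}$.

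The classes $\mathrm{ch}_l(\chi)$ are additive. Indeed, normalizing $E$ over a node changes $Rp_*\mathcal O_E$ by a flat bundle, and contracting the rational components that arise under $\pi$ does not change it.

On smooth covers, the Grothendieck--Riemann--Roch formula~\cite{Tse} reads
\[
(l+1)!\,\mathrm{ch}_l(\chi)=B_{l+1}(0)\dim W\cdot\kappa_l-\sum_j\sum_{0\le a<1}B_{l+1}(a)\dim W_{j,a}\cdot\psi_j^l .
\]
Here $W_{j,a}$ is the eigenspace of $m_j$ with eigenvalue $e^{2\pi ia}$. The opposite convention for monodromy would only change the sign in~\eqref{eq:r} below.

We use the Fourier series
\[
\frac{B_{l+1}(a)}{(l+1)!}=-\sum_{k\ne0}\frac{e^{2\pi ika}}{(2\pi ik)^{l+1}} .
\]
For $\chi$ of the stated parity, it shows that $\mathrm{ch}_l(\chi)$ corresponds to
\begin{equation}\label{eq:r}
r(m)=\frac{2}{(2\pi i)^{l+1}}\sum_{k\ge1}\frac{\chi(m^k)}{k^{l+1}} .
\end{equation}
The series converges absolutely, since $l\ge1$. By M\"obius inversion, \eqref{eq:r} is a bijection on the class functions of this parity, with inverse
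\[
\chi(m)=\frac{(2\pi i)^{l+1}}{2}\sum_{k\ge1}\frac{\mu(k)\,r(m^k)}{k^{l+1}} .
\]
This proves the theorem. \qed

\end{document}
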